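\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\wKL}{D_{\mathrm{KL}(w)}}
\newcommand{\ip}[2]{\left\langle #1,\,#2\right\rangle}

\title{Q-learning in Network Zero-Sum Games:\\ Convergence without a Fixed-Point Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leonardos, Piliouras and Spendlove proved that smooth Q-learning with positive exploration rates converges exponentially fast to the unique quantal response equilibrium (QRE) of any weighted zero-sum polymatrix game. Their proof obtains the equilibrium from Brouwer's theorem, and its key cancellation from a reduction to pairwise constant-sum games. We give a short proof of the full theorem, including its exact Lyapunov identity, that uses neither. The cancellation is the parallelogram law. The equilibrium comes out of the convergence estimate itself, when a trajectory is compared with its own discounted time average. Only calculus and the basic existence theory of differential equations are needed.
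\end{abstract}

\section{Introduction}\label{sec:introduction}

In a zero-sum polymatrix game, agents play two-player games along the edges of a network and their payoffs add up to zero. The individual edges need not be zero-sum, and different Nash equilibria may give an agent different payoffs~\cite{Cai16}. Exploration removes this ambiguity. Leonardos, Piliouras and Spendlove~\cite[Theorem~4.1]{LPS21} showed that if every agent explores at a positive rate, then there is exactly one quantal response equilibrium (QRE), and smooth Q-learning approaches it exponentially fast from every interior point.

Their argument has three parts. Brouwer's theorem provides a QRE. The Kullback-Leibler (KL) divergence between this QRE and the trajectory is differentiated. Finally, the payoff terms in the derivative are shown to cancel, by extending to the weighted case a structure theorem which rewrites the game so that every edge is constant-sum~\cite{CD11,Cai16}. The derivative is part of the statement, but the other two parts rest on substantial outside results. This leads to the question:

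\textit{Can the derivative of the KL-divergence alone yield the whole theorem, including the existence of the equilibrium?}

\paragraph{Model and Results.}
We answer in the affirmative, in the original generality of arbitrary networks, weights and positive exploration rates (Theorem~\ref{thm:main}). There are two observations.

First, the weighted total payoff is a quadratic form. It vanishes at two strategy profiles and at their midpoint, and hence at their difference. This one line replaces the structure theorem, its weighted extension and the summation over edges.

Second, the divergence can be differentiated with an \emph{arbitrary} interior profile $\z$ in place of the QRE. The only price is an error term that is linear in $\x(t)-\z$. This term integrates to zero if $\z$ is a suitable average of the trajectory. Thus the trajectory is exponentially close to its own discounted average. Since the average moves at a speed comparable to this distance, both converge, and their limit is a QRE. One estimate therefore gives existence, uniqueness and the rate.

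\paragraph{Other Related Works.}
The closest alternative proofs go through monotone games. Gao and Pavel~\cite{GP18} prove convergence of discounted logit learning in such games, with a common temperature, starting from a rest point supplied by Brouwer's theorem. Hussain, Belardinelli and Piliouras~\cite{HBP23} recover the convergence statement of~\cite{LPS21} by showing that weighted zero-sum polymatrix games are weighted monotone, and they take the equilibrium from the theory of variational inequalities. Ma~\cite[Proposition~2.1]{Ma26} reproves existence and uniqueness of the QRE using Brouwer's theorem and an identity for cross payoffs. That identity is equivalent to our equation~\eqref{eq:midpoint}, so the cancellation itself is known. It is Lemma~4.3 of~\cite{LPS21}, it is derived from the structure theorem in~\cite{ACC22} as well, and Kadan and Fu~\cite{KF20} establish it for more general network zero-sum games. The differentiation in Lemma~\ref{lem:derivative} is the standard one for replicator dynamics, as in~\cite{LPS21,Per21}.

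Averaging is also a classical tool. Freund and Schapire~\cite{FS99} derive the minimax theorem from time averages of multiplicative weights, Hofbauer, Sorin and Viossat~\cite{HSV09} study time averages of the replicator dynamics, and Nesterov and Scrimali~\cite{NS11} use averages with geometrically growing weights for strongly monotone variational inequalities. We have not seen the discounted average used as the reference point of the Lyapunov function to prove that the trajectory itself converges, with no equilibrium given in advance.

\section{Game-Theoretic Preliminaries}\label{sec:preliminaries}

A \emph{polymatrix game} $\Gamma$ is played on a finite graph $(V,E)$. Agent $k\in V$ has a finite action set $S_k$, a simplex $\Delta_k$ of mixed strategies, and a payoff matrix $\A_{kl}$ for each neighbor $l$. A profile $\x\in\Delta:=\prod_k\Delta_k$ is \emph{interior} if all its coordinates are positive. The reward vector and the payoff of agent $k$ are
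\[
r_k(\x):=\sum\nolimits_{l:\,[k,l]\in E}\A_{kl}\x_l,\qquad u_k(\x):=\x_k^\top r_k(\x).
\]
We regard $r=(r_k)_{k\in V}$ as a linear map on the whole space $\prod_k\mathbb R^{S_k}$.

\paragraph{Weighted Zero-Sum Polymatrix Games.}
The game is \emph{weighted} (or \emph{rescaled}) \emph{zero-sum} if there are weights $w_k>0$ such that $\sum_k w_ku_k(\x)=0$ for every $\x\in\Delta$. We absorb the weights in the inner product
\[
\ip{\mathbf a}{\mathbf b}:=\sum\nolimits_{k\in V}w_k\,\mathbf a_k^\top\mathbf b_k,
\]
and write $\lVert\cdot\rVert$ for its norm. The hypothesis then says that the quadratic form $U(\x):=\ip{\x}{r(\x)}$ vanishes on $\Delta$. As $\Delta$ is convex, the parallelogram law gives
\begin{equation}\label{eq:midpoint}
U(\x-\z)=2U(\x)+2U(\z)-4U\!\left(\tfrac{\x+\z}{2}\right)=0\qquad\text{for all }\x,\z\in\Delta.
\end{equation}

\section{Joint-learning Model: Q-learning Dynamics}\label{sec:qlearning}

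\paragraph{Q-learning.}
Agent $k$ has an exploration rate $T_k>0$. For interior $\x$, put $g_k(\x):=r_k(\x)-T_k\ln\x_k$, with the logarithm taken coordinatewise, and let $g=(g_k)_{k\in V}$. In this notation, the \emph{Q-learning dynamics} of~\cite{LPS21} read
\begin{equation}\label{eq:dynamics}
\dot x_{ki}=x_{ki}\left[g_{ki}(\x)-\x_k^\top g_k(\x)\right],\qquad i\in S_k,\ k\in V.
\end{equation}
This vector field is smooth on the interior of $\Delta$ and tangent to it. An \emph{interior trajectory} is a solution that starts at an interior point.

\paragraph{Quantal Response Equilibria.}
A profile $\p\in\Delta$ is a \emph{QRE}~\cite{MP95} if, for each agent $k$, the probabilities $p_{ki}$ are proportional to $\exp(r_{ki}(\p)/T_k)$. Equivalently, $\p$ is interior and, for each $k$, all coordinates of $g_k(\p)$ are equal. The coordinates of $\x_k-\p_k$ sum to zero, so a QRE satisfies
\begin{equation}\label{eq:qre}
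\ip{\x-\p}{g(\p)}=0\qquad\text{for all }\x\in\Delta.
\end{equation}
The following routine fact holds whether or not the game is zero-sum.

\begin{proposition}[Interior Trajectories]\label{prop:interior}
An interior trajectory exists and remains interior for all $t\ge0$. If it converges, its limit is a QRE.
\end{proposition}

\begin{proof}
For $i,j\in S_k$, the log-ratio $\rho:=\ln(x_{ki}/x_{kj})$ satisfies
\[
\dot\rho=g_{ki}(\x)-g_{kj}(\x)=r_{ki}(\x)-r_{kj}(\x)-T_k\,\rho .
\]
If $M$ bounds $|r_{ki}-r_{kj}|$ on $\Delta$, then $|\rho|$ decreases whenever it exceeds $M/T_k$. So all log-ratios are bounded. Hence the trajectory stays in a compact subset of the interior and exists for all $t\ge0$. If $\x(t)\to\p$, then $\p$ is interior and $\dot\rho\to g_{ki}(\p)-g_{kj}(\p)$. This limit is zero because $\rho$ is bounded.
\end{proof}

\section{Convergence of Q-learning in Weighted Zero-sum Polymatrix Games}\label{sec:convergence}

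\begin{definition}[KL-Divergence]
For interior profiles $\z$ and $\x$, let
\[
\KL(\z_k\,\|\,\x_k):=\z_k^\top(\ln\z_k-\ln\x_k),\qquad
\wKL(\z\,\|\,\x):=\sum\nolimits_{k\in V}w_k\KL(\z_k\,\|\,\x_k).
\]
\end{definition}

Since $(a\ln a)''\ge1$ on $(0,1]$, Taylor's formula gives $a\ln(a/b)-a+b\ge\frac12(a-b)^2$ for $a,b\in(0,1]$. Summing over coordinates shows that each $\KL(\z_k\,\|\,\x_k)$ is nonnegative and that
\begin{equation}\label{eq:norm}
\wKL(\z\,\|\,\x)\ge\tfrac12\lVert\z-\x\rVert^2 .
\end{equation}

\paragraph{Main Result.}
Set $\tau:=\min_kT_k$. We prove the theorem of~\cite{LPS21}, with the rate made explicit.

\begin{theorem}[Convergence of Q-learning Dynamics]\label{thm:main}
A weighted zero-sum polymatrix game with positive exploration rates $T_k$ has exactly one QRE $\p$. Every interior trajectory $\x(t)$ of \eqref{eq:dynamics} satisfies
\begin{equation}\label{eq:identity}
\frac{d}{dt}\wKL(\p\,\|\,\x(t))=-\sum\nolimits_{k\in V}w_kT_k\left[\KL(\p_k\,\|\,\x_k)+\KL(\x_k\,\|\,\p_k)\right]
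\end{equation}
and converges to $\p$ exponentially fast:
\begin{equation}\label{eq:rate}
\tfrac12\lVert\x(t)-\p\rVert^2\le\wKL(\p\,\|\,\x(t))\le e^{-\tau t}\,\wKL(\p\,\|\,\x(0)).
\end{equation}
\end{theorem}

The proof rests on one computation, in which the reference point need not be an equilibrium.

\begin{lemma}\label{lem:derivative}
For every interior profile $\z$ and every interior trajectory $\x(t)$,
\begin{equation}\label{eq:derivative}
\frac{d}{dt}\wKL(\z\,\|\,\x(t))=\ip{\x-\z}{g(\z)}-\sum\nolimits_{k\in V}w_kT_k\left[\KL(\z_k\,\|\,\x_k)+\KL(\x_k\,\|\,\z_k)\right].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:dynamics} and the linearity of $r$, the left side equals
\begin{align*}
-\sum\nolimits_{k,i}w_kz_{ki}\frac{\dot x_{ki}}{x_{ki}}
&=\ip{\x-\z}{g(\x)}\\
&=\ip{\x-\z}{g(\z)}+U(\x-\z)-\sum\nolimits_kw_kT_k(\x_k-\z_k)^\top(\ln\x_k-\ln\z_k).
\end{align*}
The middle term is zero by \eqref{eq:midpoint}, and $(\x_k-\z_k)^\top(\ln\x_k-\ln\z_k)$ is by definition the bracket in \eqref{eq:derivative}.
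\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sum in \eqref{eq:derivative} is at least $\tau\wKL(\z\,\|\,\x)$. Multiplying by $e^{\tau t}$ and integrating, we obtain, for every interior $\z$ and every $t\ge0$,
\begin{equation}\label{eq:key}
e^{\tau t}\,\wKL(\z\,\|\,\x(t))\le\wKL(\z\,\|\,\x(0))+\ip{\int_0^te^{\tau s}\,(\x(s)-\z)\,ds}{g(\z)}.
\end{equation}
We make two choices of $\z$ for which the last term vanishes.

\emph{Existence: $\z$ is the discounted average.} Take any interior trajectory and, for $t>0$, define the interior profile
\[
\m(t):=\frac{\int_0^te^{\tau s}\,\x(s)\,ds}{\int_0^te^{\tau s}\,ds},
\qquad\text{so that}\qquad
\dot\m(t)=\frac{\tau\,(\x(t)-\m(t))}{1-e^{-\tau t}}.
\]
Fix $t$ and apply \eqref{eq:key} with the constant profile $\z=\m(t)$. The integral is zero by the definition of $\m(t)$, and $\wKL(\z\,\|\,\x(0))\le C:=\sum_kw_k\max_i\ln(1/x_{ki}(0))$, which does not depend on $t$. By \eqref{eq:norm},
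\[
\lVert\x(t)-\m(t)\rVert\le\sqrt{2C}\,e^{-\tau t/2}\qquad\text{for all }t>0.
\]
Hence $\lVert\dot\m\rVert$ is integrable on $[1,\infty)$, so $\m(t)$ converges, and $\x(t)$ converges with it. The limit is a QRE by Proposition~\ref{prop:interior}.

\emph{Identity, rate and uniqueness: $\z$ is a QRE.} Let $\p$ be any QRE and $\x(t)$ any interior trajectory. For $\z=\p$, the inner products in \eqref{eq:derivative} and \eqref{eq:key} vanish by \eqref{eq:qre}. This gives \eqref{eq:identity} and, together with \eqref{eq:norm}, also \eqref{eq:rate}. In particular, $\x(t)$ converges to every QRE, so there is only one.
\end{proof}

\begin{remark}
The two simplifications are independent. A reader who prefers to invoke Brouwer's theorem, for the map $\x\mapsto\big(e^{r_{ki}(\x)/T_k}/\sum_je^{r_{kj}(\x)/T_k}\big)_{k,i}$ on $\Delta$, can delete the existence paragraph. The argument then consists of \eqref{eq:midpoint}, Lemma~\ref{lem:derivative} and one integration. Keeping the paragraph removes the last appeal to topology and constructs the equilibrium as a limit of the dynamics.
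\end{remark}

\section{Conclusions}\label{sec:conclusions}

Existence, uniqueness and exponential attraction of the QRE all follow from inequality~\eqref{eq:key}, applied once to the discounted average of a trajectory and once to its limit. The network plays no role beyond making the rewards linear, and linearity and the zero-sum property enter only through $\ip{\x-\z}{r(\x)-r(\z)}=0$. For smooth rewards that make this quantity nonpositive, as in the weighted monotone games of~\cite{HBP23}, the same proof applies with ``$\le$'' in \eqref{eq:identity} and \eqref{eq:derivative}, and it gives the same rate \eqref{eq:rate}.

\end{document}
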